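\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremX}{Theorem}
\renewcommand{\thetheoremX}{\Alph{theoremX}}
\newtheorem{corollaryX}[theoremX]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\bA{\mathbb{A}}
\def\LL{\mathbb{L}}
\def\TT{\mathbb{T}}
\def\T{\mathrm{T}}
\def\cO{\mathcal{O}}
\def\rH{\mathrm{H}}
\def\sA{\mathscr{A}}
\def\sH{\mathscr{H}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\dual{^{\vee}}
\def\dd{\mathrm{d}}
\def\DR{\mathrm{DR}}
\def\CE{\mathrm{CE}}
\def\Fil{\mathrm{Fil}}
\def\Gr{\mathrm{Gr}}
\def\Sym{\mathrm{Sym}}
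\def\Symp{\mathrm{Symp}}
\def\Ham{\mathrm{Ham}}
\def\Map{\mathrm{Map}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\GL{\mathrm{GL}}
\def\Spec{\operatorname{Spec}}
\def\fib{\mathrm{fib}}
\def\cof{\mathrm{cof}}
\def\ob{\mathrm{ob}}
\def\pt{\mathrm{pt}}
\def\cl{\mathrm{cl}}
\def\triv{\mathrm{triv}}
\def\red{\mathrm{red}}
\def\forget{\mathrm{forget}}
\def\uPerf{\underline{\mathrm{Perf}}}
\def\lra{\longrightarrow}

\begin{document}

\title{Automatic moment maps in shifted symplectic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of a smooth group stack $G$ and an integer $d$ for which every $G$-action on a $d$-shifted symplectic derived Artin stack is Hamiltonian.
The case $G=B\mathbb{G}_m$, $d\leq 0$ is a theorem of Park and You.
We solve the same problem for symplectic actions and in families.
We also determine exactly when the trivial action functor between symplectic categories has a left adjoint.
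In particular, there is no symplectic rigidification functor in any positive shift.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The quotient of a shifted symplectic stack \cite{PTVV} by a group is rarely symplectic.
The remedy is Hamiltonian reduction \cite{Cal1,Saf}.
It requires a moment map, which in general need not exist and need not be unique.

Park and You \cite{PY} discovered an exception: for $d\leq0$, {\em every} action of the group stack $B\GG_m$ on a $d$-shifted symplectic derived Artin stack is Hamiltonian, in a unique way.
The same holds for the classifying stack of any torus.
This gives shifted symplectic derived enhancements of rigidified moduli spaces of sheaves on Calabi-Yau varieties.

In this paper we find all such exceptions, among all smooth group stacks and all shifts.
We also decide when a universal symplectic quotient exists, whether or not it comes from a moment map.

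\subsection*{Hamiltonian actions}

Let $G$ be a smooth group stack over $\C$. It may be a higher stack, and it need not be affine, connected or quasi-compact.
Let $\g$ be its tangent complex at the identity and put $\g_i:=\rH^{-i}(\g)$.
Then $\g_i=0$ for $i<0$, and $\g_0$ is a Lie algebra.

We call $G$ {\em acyclic} if the pullback $\C[t]\to\Gamma(G\times\bA^1,\cO)$ on derived global sections is an equivalence.
For $G$ of finite type, this just says that $\Gamma(G,\cO)\simeq\C$.

\begin{theoremX}[Corollary \ref{Cor:AllActions}]\label{Thm:A}
The following are equivalent:
\begin{enumerate}
\item every $G$-action on a $d$-shifted symplectic derived Artin stack is Hamiltonian;
\item $G$ is acyclic and $\g_i=0$ for all $i\leq d$.
\end{enumerate}
In this case the space of Hamiltonian structures on any action is contractible.
\end{theoremX}

For $G=B^k\GG_m$ with $k\geq1$, the condition is $d<k$; the theorem of Park and You is the case $k=1$.
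For $G=B^kA^\natural$ with $k\geq0$, where $A^\natural$ is the universal vector extension of a non-zero abelian variety, the condition is again $d<k$.
Proposition \ref{Prop:List} describes all acyclic group stacks of finite type.

Actions that occur in practice often come with an invariant symplectic form.
For these {\em symplectic} actions, the answer depends only on the Lie algebra.

\begin{theoremX}[Theorem \ref{Thm:Absolute}]\label{Thm:B}
Every symplectic $G$-action on a $d$-shifted symplectic derived Artin stack is Hamiltonian if and only if one of the following holds:
\begin{enumerate}
\item $d<0$;
\item $d=0$ and $\rH^1(\g_0,\C)=\rH^2(\g_0,\C)=0$;
\item $d>0$ and $\g_0=\dots=\g_d=0$.
\end{enumerate}
In these cases the $\infty$-categories of Hamiltonian actions and of symplectic actions are equivalent.
\end{theoremX}

In negative shifts there is thus no condition on either the group or the stack.
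This allows one to divide moduli of sheaves by the automorphisms of the variety together with the scalars.

\begin{corollaryX}[\S\ref{ss:Perf}]\label{Cor:C}
Let $Z$ be a smooth projective Calabi-Yau $n$-fold with $n\geq3$, and let an algebraic group $H$ act on $Z$ preserving the volume form.
Then the classical truncation of $\uPerf(Z)/(H\times B\GG_m)$ has a canonical $(2-n)$-shifted symplectic derived enhancement.
\end{corollaryX}

This applies, for example, to the translations of an abelian variety, or of the product of a $K3$ surface and an elliptic curve.

The proofs are governed by one number.
The de Rham complex of $\pt\to BG$ is the Chevalley-Eilenberg complex of $G$. Write $\rH^*_{\CE}(G)$ for its cohomology and put
\[c(G):=\inf\{i\geq1 : \rH^i_{\CE}(G)\neq0\}\in\{1,2,\dots,\infty\}.\]
We show that the difference between equivariant and invariant de Rham cohomology vanishes below degree $c(G)$, and that in degree $c(G)$ it is detected on orbits (Proposition \ref{Prop:Bound}).
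Cotangent bundles with magnetic terms then realize the obstructions.
If $\g_0=0$, then $c(G)=1+\inf\{i:\g_i\neq0\}$; in particular $c(B\GG_m)=2$.
If $\g_0\neq0$, then $c(G)\leq3$ (Proposition \ref{Prop:NoString}).
We prove this bound by Hodge theory. It excludes algebraic analogues of the smooth string groups of \cite{SP}.

\subsection*{Functoriality}

Let $\Symp_d$ be the $\infty$-category of $d$-shifted symplectic stacks and Lagrangian correspondences, and let $\Symp^G_d$ be its equivariant version.
For $G=B\GG_m$ and $d\leq0$, Park and You characterize symplectic rigidification as the left adjoint of the trivial action functor \cite[Cor.~3.5]{PY}.
Their non-Hamiltonian examples leave open whether some other construction gives an adjoint for $d>0$.

\begin{theoremX}[Theorem \ref{Thm:Adjoint}]\label{Thm:D}
The functor $\triv\colon\Symp_d\to\Symp^G_d$ has a left adjoint if and only if $d\leq c(G)-2$.
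In particular, for $G=B\GG_m$ it has no left adjoint when $d\geq1$.
\end{theoremX}

The ranges in Theorems \ref{Thm:B} and \ref{Thm:D} are different.
For a non-trivial semisimple group and $d=1$, the adjoint exists although some symplectic actions are not Hamiltonian.
So the non-existence of the adjoint needs a separate argument.
We show that an adjoint would make a logarithmic volume form exact on a variety dominating a torus.

\subsection*{Families}

Over a classical base, the theorem of Park and You holds for $d\leq-1$ \cite[Thm.~3.3]{PY}.
The general bound depends on how derived the base is.

\begin{theoremX}[Theorems \ref{Thm:Families} and \ref{Thm:Invariance}]\label{Thm:E}
Let $m\geq0$.
Every symplectic $G$-action on a $d$-shifted symplectic stack over every $m$-truncated base is Hamiltonian if and only if $d\leq c(G)-m-3$.
The same holds for all actions if and only if, in addition, $G$ is acyclic.
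\end{theoremX}

\subsection*{Related work}

We use the categorical framework of \cite{PY}, and above all their description of Hamiltonian structures by equivariant de Rham forms (Theorem \ref{Thm:PY} below).
Their rigidification has since been applied to moduli of syzygy bundles in \cite{LM}.

Parts of the existence statement in Theorem \ref{Thm:B}(1) were known.
It is \cite[Cor.~2.9]{PY} when $G$ is linearly reductive and the stack is quasi-compact with affine stabilizers.
For $d\leq-3$ it follows from \cite{Par}, where closed $2$-forms of these shifts over classical bases are shown to be exact, and exact symplectic actions are shown to be Hamiltonian.

The condition in Theorem \ref{Thm:B}(2) is the classical criterion for moment maps on symplectic manifolds \cite{GS}.
Obstruction classes in Lie algebra cohomology, obtained by restricting a form to an orbit, also appear in the theory of homotopy moment maps \cite{CFRZ,FLZ}.
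Magnetic terms on cotangent bundles are likewise classical.

\subsection*{Notation and conventions}

We work over $\C$ with cohomological degrees, and $\Gamma$ denotes derived global sections.
\begin{itemize}
\item {\em lfp} means locally geometric and locally of finite presentation. Symplectic stacks and Lagrangian correspondences are lfp over their base, as in \cite{PY}.
\item $G$ is a group object in derived stacks whose underlying stack is geometric and smooth, and $c:=c(G)$.
\item An {\em $m$-truncated base} is a derived Artin stack $B$ with smooth charts $\Spec A$ such that $\rH^0(A)$ is a finitely generated algebra, each $\rH^{-i}(A)$ is a finite module, and $\rH^{-i}(A)=0$ for $i>m$. Throughout, $B$ is such a base and $S:=B\times BG$. We drop $B$ from the notation when $B=\pt$; in that case $m=0$.
\item $|E|:=\Map(\C,E)$ is the space underlying a complex $E$.
\end{itemize}

\section{Hamiltonian categories}

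This section collects the results that we quote, and constructs the symplectic stacks that will serve as test objects.

\subsection{Differential forms}

For a morphism $X\to U$ of derived stacks, let $\DR(X\to U)$ be the global sections of the Hodge-completed derived de Rham complex.
It is a complete filtered commutative algebra, contravariant in the arrow $X\to U$, and it sends colimits of stacks over $U$ to limits.
For lfp morphisms we have
\begin{equation}\label{Eq:Gr}
\Gr^p\DR(X\to U)\simeq\Gamma(X,\Lambda^p\LL_{X/U})[-p]
\end{equation}
by \cite[Thm.~2.6]{CS}.
The space of $d$-shifted closed $2$-forms is
\[\sA^{2,\cl}(X\to U,d):=|\Fil^2\DR(X\to U)[d+2]|.\]

Bhatt's comparison theorem \cite{Bha} has the following consequences; see \cite[Lem.~6.1.2]{Par} for derived stacks.
If $Y$ is lfp over a $0$-truncated base $B$, then $\Fil^0\DR(Y\to B)$ lies in degrees $\geq0$.
If $B=\pt$, its $\rH^0$ consists of the locally constant functions, and for an affine scheme $Y$ it computes singular cohomology.

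\begin{lemma}\label{Lem:Coconnective}
If $Y$ is lfp over an $m$-truncated base $B$, then $\Fil^0\DR(Y\to B)$ lies in degrees $\geq-m$.
\end{lemma}

\begin{proof}
The bound is preserved by limits, so by smooth descent we may assume that $B=\Spec A$ and $Y$ are affine.
For an $A$-module $N$ put
\[D(N):=\varprojlim\nolimits_q\big((\Fil^0/\Fil^q)\DR(Y\to B)\otimes_AN\big).\]
This functor is exact, and $D(A')\simeq\Fil^0\DR(Y_{A'}\to\Spec A')$ for a connective $A$-algebra $A'$.
A finite $\rH^0(A)$-module $N$ is a summand of the classical finitely generated algebra $A'=\rH^0(A)\oplus N$, so $D(N)$ lies in degrees $\geq0$.
Finally, $A$ is an iterated extension of the modules $\rH^{-i}(A)[i]$ with $0\leq i\leq m$.
\end{proof}

\subsection{Hamiltonian actions}

A $G$-action on a stack $M$ over $B$ is the same as a stack $X=M/G$ over $S$ with $M\simeq X\times_SB$.
Following \cite[\S2]{PY}, we consider three $\infty$-categories:
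\begin{itemize}
\item $\Symp_{B,d}$, of $d$-shifted symplectic stacks over $B$ and Lagrangian correspondences;
\item $\Symp^G_{B,d}:=\Symp_{S,d}$, whose objects $(X,\theta)$ are the {\em symplectic actions};
\item $\Ham^G_{B,d}$, of Lagrangians $\mu\colon X\to\T^*[d+1](S/B)\simeq B\times\g\dual[d]/G$ and their $2$-fold Lagrangian correspondences.
\end{itemize}
There are functors $\forget\colon\Ham^G_{B,d}\to\Symp^G_{B,d}$ and $\triv\colon\Symp_{B,d}\to\Symp^G_{B,d}$, with $\triv(N)=N\times BG$.
A symplectic action is {\em Hamiltonian} if it lies in the essential image of $\forget$.
An action on the underlying stack of $M\in\Symp_{B,d}$ is {\em symplectic} if the form on $M$ lifts to $\sA^{2,\cl}(M/G\to S,d)$, and {\em Hamiltonian} if some such lift is Hamiltonian.

\begin{definition}
For a stack $X$ over $S$, the {\em obstruction complex} is
\[Q(X):=\cof\big(\Fil^0\DR(X\to B)\lra\Fil^0\DR(X\to S)\big).\]
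We denote the natural map from closed $2$-forms and its fiber by
\[\ob\colon\sA^{2,\cl}(X\to S,d)\lra|Q(X)[d+2]|,\qquad\sH(X):=\fib(\ob).\]
\end{definition}

A point of $\sH(X)$ is thus an invariant closed $2$-form with an equivariant lift of its de Rham form.

\begin{theorem}[{\cite[Cor.~1.7, Lem.~1.9, Lem.~1.11, proof of Prop.~2.8]{PY}}]\label{Thm:PY}\
\begin{enumerate}
\item $\sH(X)$ is naturally equivalent to the space of isotropic morphisms $\mu\colon X\to\T^*[d+1](S/B)$ lying over $S$.
Non-degeneracy of objects and of morphisms is detected by the map $\sH\to\sA^{2,\cl}$.
Hence an object of $\Ham^G_{B,d}$ is an object $(X,\theta)$ of $\Symp^G_{B,d}$ with a null-homotopy of $\ob(\theta)$.
A morphism is a Lagrangian correspondence $X\leftarrow L\to X'$ over $S$ with an identification of the two null-homotopies on $L$.
\item The functor $\triv$ lifts to $\Ham^G_{B,d}$, with moment map zero. This lift has a left adjoint
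\[\red(X):=X\times_{\mu,\T^*[d+1](S/B),0}S=M/\!/G.\]
The unit is the correspondence $X\leftarrow\red(X)\to\red(X)\times BG$, whose second leg is the graph of the projection to $BG$.
\end{enumerate}
\end{theorem}

\subsection{Magnetic cotangent bundles}

Let $Y\to U$ be lfp. Let $\pi\colon\T^*[d](Y/U)\to Y$ be the cotangent bundle and $\lambda$ its Liouville form.
For $\beta\in\sA^{2,\cl}(Y\to U,d)$ we put
\[\T^*_\beta Y:=\big(\T^*[d](Y/U),\ \dd\lambda+\pi^*\beta\big).\]
This form restricts to $\beta$ on the zero section.

\begin{lemma}\label{Lem:Magnetic}\
\begin{enumerate}
\item $X:=\T^*_\beta Y$ is symplectic over $U$. The composite $\pi^*\LL_{Y/U}[d]\simeq\TT_{X/Y}\to\TT_{X/U}\simeq\LL_{X/U}[d]$ is the pullback map, up to sign.
\item For a map $g\colon Y'\to Y$ of lfp stacks over $U$, the stack $K(g):=X\times_YY'$ is a Lagrangian correspondence from $X$ to $X':=\T^*_{g^*\beta}Y'$. Moreover $K(g')\circ K(g)\simeq K(g\circ g')$.
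\item Let $U=S$. Then $\ob(\dd\lambda)\simeq0$. A lift $\tilde\beta\in\sH(Y)$ of $\beta$ determines a Hamiltonian structure on $X$ which restricts to $\tilde\beta$ on the zero section. For the lifts $\tilde\beta$ and $g^*\tilde\beta$, the correspondence $K(g)$ lifts to $\Ham^G_{B,d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta=0$, (1) and (2) are proved in \cite{Cal2} and \cite[Thm.~3.13]{CS}. The isotropic structure on $K=K(g)$ is obtained by applying $\dd$ to the canonical identification of the two Liouville forms.

(1) Both $\dd\lambda$ and $\pi^*\beta$ are canonically null relative to $Y$. So each gives a map from the cofiber sequence $\TT_{X/Y}\to\TT_{X/U}\to\pi^*\TT_{Y/U}$ to the $d$-fold shift of its dual.
The two outer components are equivalences for $\dd\lambda$ and are zero for $\pi^*\beta$. This proves both assertions.

(2) We add the pullback of the tautological isotropic structure on $(Y,\beta)\leftarrow Y'\to(Y',g^*\beta)$. This is compatible with composition.
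Non-degeneracy means that the induced map $\TT_{K/X'}\to\LL_{K/X}[d-1]$ is an equivalence.
The added term does not change this map, because it factors through $\TT_{Y'/Y'}=0$.

(3) The de Rham differential $\Gr^1[-1]\to\Fil^2$ is canonically null in $\Fil^1$. So it lifts to a natural additive map $\tilde\dd$ from $d$-shifted $1$-forms to $\sH$.
We take $\tilde\dd\lambda+\pi^*\tilde\beta\in\sH(X)$, and construct the isotropic structure as in (2) with $\tilde\dd$ in place of $\dd$. Now apply Theorem \ref{Thm:PY}(1).
\end{proof}

\section{Hamiltonian obstructions}

Here we bound the obstruction complex in terms of $c$, and then relate $c$ to the Lie algebra.

\subsection{Chevalley-Eilenberg complexes}

Put $\CE=\CE(G):=\DR(\pt\to BG)$. By \eqref{Eq:Gr},
\[\Gr^p\CE\simeq\Sym^p(\g\dual[-1]).\]
This complex is finite-dimensional and lies in degrees $\geq p$. Hence $\Fil^p\CE$ lies in degrees $\geq p$, and the unit gives a splitting $\Fil^0\CE\simeq\C\oplus\Fil^1\CE$.
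We write $\rH^i_{\CE}:=\rH^i(\Fil^0\CE)$, and $\Fil^p\rH^i_{\CE}$ for the image of $\rH^i(\Fil^p\CE)$ in it.

The filtration gives a multiplicative first quadrant spectral sequence with $E_1^{p,q}=\rH^{p+q}(\Gr^p\CE)$.
Its bottom row is $\Lambda^\bullet\g_0\dual$ with a square-zero derivation. This defines the Lie bracket on $\g_0$, functorially in $G$.
For an algebraic group it is the usual bracket, by the Maurer-Cartan equation.

\begin{lemma}\label{Lem:LowDegree}\
\begin{enumerate}
\item $\rH^1_{\CE}\simeq\rH^1(\g_0,\C)$ and $\Fil^2\rH^2_{\CE}\simeq\rH^2(\g_0,\C)$.
\item If $\g_0=0$, then $c=1+\inf\{i:\g_i\neq0\}$, and $\Fil^2\rH^i_{\CE}=0$ for all $i\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E_1^{0,q}=0$ for $q>0$, we have $\rH^1_{\CE}=E_2^{1,0}$ and $\Fil^2\rH^2_{\CE}=E_2^{2,0}$. This is (1).
For (2) we may assume $\g\neq0$. Let $r\geq1$ be minimal with $\g_r\neq0$.
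Then the cohomology of $\Gr^1\CE$ starts in degree $r+1$, while $\Fil^2\CE$ lies in degrees $\geq2r+2\geq r+3$.
\end{proof}

\subsection{Obstruction complexes}

We first compute $Q$ for the $G$-stack $G\times Y$. Its quotient is $Y$, viewed over $S$ through the base point $B\to S$.

\begin{lemma}\label{Lem:Kunneth}
For $Y$ lfp over $B$, multiplication gives an equivalence
\[\Fil^0\DR(Y\to B)\otimes\Fil^0\CE\xrightarrow{\ \simeq\ }\Fil^0\DR(Y\to S).\]
Hence $Q(Y)\simeq\Fil^0\DR(Y\to B)\otimes\Fil^1\CE$, naturally in $Y$.
\end{lemma}

\begin{proof}
Put $D:=\DR(Y\to B)$. The arrow $Y\to S$ is the product of the arrows $Y\to B$ and $\pt\to BG$, so we have a filtered map $D\otimes\CE\to\DR(Y\to S)$.
It is an equivalence on graded pieces, by \eqref{Eq:Gr} and because each $\Gr^p\CE$ is finite-dimensional.
Thus the target is the completion of the source.

Each $D\otimes(\CE/\Fil^q)$ is a finite extension of shifts of $D$, hence complete. So the completion is $\varprojlim_qD\otimes(\CE/\Fil^q)$.
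The fiber of the map in the statement is therefore $\varprojlim_q\Fil^0D\otimes\Fil^q\CE$.
This is zero, since the $q$-th term lies in degrees $\geq q-m$ by Lemma \ref{Lem:Coconnective}.
\end{proof}

\begin{proposition}\label{Prop:Bound}
Let $X=M/G$ be lfp over $S$.
\begin{enumerate}
\item $\rH^iQ(X)=0$ for $i<c-m$.
\item If $B=\pt$ and $c<\infty$, then the pullback
\[\rH^cQ(X)\lra\rH^cQ(M)\simeq\{\text{locally constant functions }M\to\rH^c_{\CE}\}\]
is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M_\bullet$ be the \v{C}ech nerve of $M\to X$. Then $Q(X)$ is the totalization of $Q(M_\bullet)$.
Each $M_n$ maps to $M$, so its map to $S$ factors through the base point.
By Lemmas \ref{Lem:Coconnective} and \ref{Lem:Kunneth}, each $Q(M_n)$ lies in degrees $\geq c-m$.
Hence so does the totalization, and its cohomology in degree $c-m$ is the equalizer of $\rH^{c-m}Q(M_0)\rightrightarrows\rH^{c-m}Q(M_1)$.
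The description of $\rH^cQ(M)$ in (2) follows from Lemma \ref{Lem:Kunneth}.
\end{proof}

\subsection{Transgression}

Let $B=\pt$ and $X=BG$. Since $\Fil^0\DR(BG\to BG)\simeq\Gamma(BG,\cO)$, we have $Q(BG)\simeq\Fil^1\DR(BG)[1]$.
Pullback to $M=\pt$ gives maps
\[\tau\colon\rH^{i+1}(\Fil^1\DR(BG))\lra\rH^i_{\CE}(G),\qquad i\geq1,\]
natural in $G$. They are injective for $i\leq c$ by Proposition \ref{Prop:Bound}.
Moreover
\begin{equation}\label{Eq:BG}
\Gr^p\DR(BG)\simeq\Gamma(BG,\Sym^p\g\dual)[-2p],
\end{equation}
which lies in degrees $\geq2p$.
The first cohomology sheaf of $\LL_{BG}$ is a vector bundle with fiber $\g_0\dual$. It defines the coadjoint representation $\rho\colon G\to\GL(\g_0\dual)$.

\begin{lemma}\label{Lem:Coadjoint}
If $\rho$ is constant and $\rH^1_{\CE}=0$, then $\g_0=0$.
\end{lemma}

\begin{proof}
By \eqref{Eq:BG}, $\rH^2(\Fil^1\DR(BG))\simeq\rH^0(BG,\g\dual)$. This is the space of $\rho$-invariants, which is all of $\g_0\dual$. The map $\tau$ embeds it into $\rH^1_{\CE}$.
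\end{proof}

\begin{proposition}\label{Prop:NoString}
If $\g_0\neq0$ and $c\geq3$, then $\Fil^3\rH^3_{\CE}\neq0$. In particular, $\g_0\neq0$ implies $c\leq3$.
\end{proposition}

\begin{proof}
Passing to the identity component changes neither $\g$ nor $\CE$, so we may assume that $G$ is connected.
Put $H:=\GL(\g_0\dual)$, with Lie algebra $\h$.
By Lemma \ref{Lem:Coadjoint}, $\rho$ is not constant.
Hence $\dd\rho\colon\g_0\to\h$ is non-zero; otherwise, by translation, $\rho$ would have zero differential at every point of the smooth connected stack $G$.
By Lemma \ref{Lem:LowDegree}(1), $\g_0$ is perfect. Its image in $\h$ is therefore not solvable.
By Cartan's criterion, the trace form $q\in(\Sym^2\h\dual)^H$ does not vanish on this image.

Since $H$ is reductive, \eqref{Eq:BG} identifies $(\Sym^2\h\dual)^H$ with $\rH^4(\Fil^p\DR(BH))$ for $p=0,1,2$.
By Lemma \ref{Lem:Hodge} in the appendix, $\rho^*q$ is non-zero in $\rH^4(\Fil^0\DR(BG))$, hence also in $\rH^4(\Fil^1\DR(BG))$.
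As $c\geq3$, we obtain
\[0\neq\tau(\rho^*q)=\rho^*\tau(q)\in\rH^3_{\CE}(G).\]
Each $\Gr^p\CE(H)$ is concentrated in degree $p$, so $\tau(q)\in\Fil^3\rH^3_{\CE}(H)$. Its pullback lies in $\Fil^3\rH^3_{\CE}(G)$.
\end{proof}

\section{Automatic moment maps}

This section proves Theorems \ref{Thm:A}, \ref{Thm:B}, \ref{Thm:D} and \ref{Thm:E}. We fix the group stack $G$ and the shift $d$.

\subsection{Results}

We state the theorems here and prove them in the following subsections.
The first two concern the passage from symplectic actions to Hamiltonian actions.

\begin{theorem}\label{Thm:Absolute}
Let $B=\pt$. The following are equivalent:
\begin{enumerate}
\item[(a)] every object of $\Symp^G_d$ is Hamiltonian;
\item[(b)] $\forget\colon\Ham^G_d\to\Symp^G_d$ is an equivalence;
\item[(c)] $d+2\leq c$ and $\Fil^2\rH^{d+2}_{\CE}=0$;
\item[(d)] either $\g_i=0$ for all $i\leq d$, or $d=0$ and $\rH^1(\g_0,\C)=\rH^2(\g_0,\C)=0$.
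\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm:Families}
Let $m\geq0$. If $d+m+2<c$, then $\forget\colon\Ham^G_{B,d}\to\Symp^G_{B,d}$ is an equivalence for every $m$-truncated base $B$.
Otherwise there is a non-Hamiltonian symplectic action over some $m$-truncated base.
\end{theorem}

The next one concerns the passage from arbitrary actions to symplectic actions.

\begin{theorem}\label{Thm:Invariance}
The following are equivalent:
\begin{enumerate}
\item[(a)] every $G$-action on a $d$-shifted symplectic stack over $\pt$ is symplectic;
\item[(b)] $G$ is acyclic;
\item[(c)] for every $m$, every $m$-truncated base $B$ and every lfp stack $M$ over $B$ with a $G$-action, the map $\DR(M/G\to S)\to\DR(M\to B)$ is a filtered equivalence.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor:AllActions}
Every $G$-action on a $d$-shifted symplectic stack over $\pt$ is Hamiltonian if and only if $G$ is acyclic and $\g_i=0$ for all $i\leq d$.
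In this case the Hamiltonian structure is unique up to a contractible choice.
\end{corollary}

\begin{proof}
Acyclicity is necessary by Theorem \ref{Thm:Invariance}.
If $G$ is acyclic, the same theorem shows that each action has a contractible space of symplectic structures. So the question is answered by Theorem \ref{Thm:Absolute}.
The second alternative in (d) gives nothing new. Indeed, an acyclic $G$ has only constant functions, so $\rho$ is constant. Then $\rH^1(\g_0,\C)=0$ forces $\g_0=0$, by Lemmas \ref{Lem:LowDegree} and \ref{Lem:Coadjoint}.
\end{proof}

\begin{theorem}\label{Thm:Adjoint}
If $d+2\leq c$, then $\triv\colon\Symp_d\to\Symp^G_d$ has a left adjoint.
Otherwise it has no left adjoint, even on homotopy categories.
\end{theorem}

\subsection{Equivariance}

The following two lemmas give the positive and the negative statements respectively.

\begin{lemma}\label{Lem:Existence}
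Assume $d+m+2\leq c$.
\begin{enumerate}
\item $\forget\colon\Ham^G_{B,d}\to\Symp^G_{B,d}$ is fully faithful. It is an equivalence if the inequality is strict.
\item Let $B=\pt$ and $(X,\theta)\in\Symp^G_d$. The points $x\in X(\C)$ with $\ob(x^*\theta)\simeq0$ are the points of an open and closed substack $X^\circ\subseteq X$, and $X^\circ$ is Hamiltonian. If $\Fil^2\rH^{d+2}_{\CE}=0$, then $X^\circ=X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L$ be lfp over $S$ with a $d$-shifted closed $2$-form $\theta$.
The space of null-homotopies of $\ob(\theta)$ is non-empty exactly when its class in $\rH^{d+2}Q(L)$ vanishes. It is then equivalent to $|Q(L)[d+1]|$.
By Proposition \ref{Prop:Bound}(1), the latter space is contractible, and $\rH^{d+2}Q(L)=0$ if the inequality is strict.
Now apply Theorem \ref{Thm:PY}(1).

(2) By (1) we may assume $d+2=c$. Write $X=M/G$.
The class of $\ob(\theta)$ gives a locally constant function $M\to\rH^c_{\CE}$.
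Its value at a point lying over $x$ is the class of $\ob(x^*\theta)$, where $x^*\theta\in|\Fil^2\CE[c]|$. In particular the values lie in $\Fil^2\rH^c_{\CE}$.
The zero locus is open and closed, and membership in it depends only on $x$. So it descends to $X^\circ\subseteq X$.
By Proposition \ref{Prop:Bound}(2), the obstruction vanishes on $X^\circ$.
\end{proof}

\begin{lemma}\label{Lem:Test}
Let $Y$ be lfp over $B$, viewed over $S$ through the base point. Let
\[\alpha\in\rH^a(\Fil^p\DR(Y\to B)),\qquad\xi\in\rH^b(\Fil^q\CE),\]
where $a+b=d+2$, $q\geq1$ and $p+q\geq2$. Regard $\beta:=\alpha\xi$ as a $d$-shifted closed $2$-form on $Y\to S$.
If $\alpha$ and $\xi$ are non-zero in the cohomology of $\Fil^0$, then $\ob(\beta)\not\simeq0$, and $\T^*_\beta Y\in\Symp^G_{B,d}$ is not Hamiltonian.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:Kunneth}, the class of $\ob(\beta)$ is $[\alpha]\otimes[\xi]\neq0$. It is the restriction of the obstruction of $\T^*_\beta Y$ to the zero section.
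\end{proof}

When $c\leq d+1$, we will apply this lemma to the data
\begin{equation}\label{Eq:Torus}
j:=d+2-c\geq1,\quad Y:=\GG_m^{j},\quad\alpha:=\frac{\dd x_1}{x_1}\wedge\dots\wedge\frac{\dd x_j}{x_j},\quad 0\neq\xi\in\rH^c(\Fil^1\CE).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:Absolute}]
Lemma \ref{Lem:Existence} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is clear.
Suppose that (c) fails. If $c\leq d+1$, apply Lemma \ref{Lem:Test} to \eqref{Eq:Torus}.
If $\Fil^2\rH^{d+2}_{\CE}\neq0$, apply it with $Y=\pt$, $\alpha=1$ and $q=2$. In both cases (a) fails.

It remains to compare (c) and (d).
For $d<0$ both hold, since $c\geq1$ and $\Fil^2\CE$ lies in degrees $\geq2$.
For $d=0$ they are equivalent by Lemma \ref{Lem:LowDegree}(1).
Let $d>0$. If $\g_0=0$, they are equivalent by Lemma \ref{Lem:LowDegree}(2).
If $\g_0\neq0$, then (d) fails. So does (c): by Proposition \ref{Prop:NoString}, the inequality $d+2\leq c$ forces $d=1$ and $\Fil^2\rH^3_{\CE}\neq0$.
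\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Families}]
The first assertion is Lemma \ref{Lem:Existence}(1). Assume $c\leq d+m+2$.
If $c\leq d+1$, then \eqref{Eq:Torus} gives an example over a point.
Otherwise $e:=c-d-2$ satisfies $0\leq e\leq m$.
Let $A:=\C\oplus\C\epsilon$ with $\epsilon^2=0$ and $\deg\epsilon=-e$. Then $B:=\Spec A$ is $m$-truncated.

Let $Y:=\Spec A[y]$, where $y$ is a free generator of degree $-e-1$ with differential $\epsilon$.
Then $\DR(Y\to B)$ is the completion of $A[y,\dd y]$, with total differential $y\mapsto\epsilon+\dd y$.
So $\alpha:=\dd y$ is a cocycle of degree $-e$ in $\Fil^1$.
The $A$-algebra map to $A$ given by $y\mapsto0$ and $\dd y\mapsto-\epsilon$ is a chain map and kills $\Fil^2$.
It shows that $\alpha$ is non-zero in the cohomology of $\Fil^0$.
Apply Lemma \ref{Lem:Test} with $0\neq\xi\in\rH^c(\Fil^1\CE)$.
\end{proof}

\subsection{Invariance}

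For $B\GG_m$, Park and You deduce invariance of forms from the weight decomposition of sheaves on gerbes. The following lemma replaces that step.

\begin{lemma}\label{Lem:Torsor}
Let $G$ be acyclic, $X$ be lfp over $B$, and $p\colon M\to X$ be a $G$-torsor. Then $\Gamma(X,E)\simeq\Gamma(M,p^*E)$ for every perfect complex $E$ on $X$.
\end{lemma}

\begin{proof}
By smooth descent, we may assume that $X$ is affine and $M=X\times G$.
The cohomology groups $V^i$ of $V:=\Gamma(X,E)$ have countable dimension, and $V\simeq\bigoplus_iV^i[-i]$.
Letting $W$ run over the smooth affine charts of $G$, we get
\[\Gamma(M,p^*E)\simeq\varprojlim_WV\otimes\cO(W)\simeq\prod_i\Gamma(G,V^i\otimes\cO_G)[-i].\]
Here the sum over $i$ is a product because $\cO(W)$ lies in degree $0$.
Each $V^i$ is a summand of the vector space $\C[t]$. So $V^i\to\Gamma(G,V^i\otimes\cO_G)$ is an equivalence by acyclicity.
\end{proof}

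\begin{proof}[Proof of Theorem \ref{Thm:Invariance}]
For (b)$\Rightarrow$(c), it suffices to check graded pieces. By \eqref{Eq:Gr}, this is Lemma \ref{Lem:Torsor} for the exterior powers of $\LL_{(M/G)/S}$. The implication (c)$\Rightarrow$(a) is clear.

Assume (a). Let $N$ be a geometric lfp stack with a $G$-action, and let $\beta\in\sA^{2,\cl}(N\to\pt,d)$.
The action lifts to the stack $\T^*[d]N$, and the zero section is equivariant.
Applying (a) to $\T^*_\beta N$ and restricting to the zero section, we see that $\beta$ lifts to $\sA^{2,\cl}(N/G\to BG,d)$.

Now let $f\in\rH^i(G\times\bA^1_t,\cO)$. Put
\[Y:=\bA^1_t\times\bA^1_x\times\bA^1[d-i],\qquad N:=G\times Y,\qquad\beta:=\dd(f\,y\,\dd x),\]
where $y$ is the tautological function of degree $d-i$ on $\bA^1[d-i]$, and $G$ acts by translation.
The image of $\beta$ in $2$-forms relative to $G\times\bA^1_t$ is $\pm f\,\dd y\wedge\dd x$.
The tower $N\to G\times\bA^1_t\to\pt$ is a base change of $Y\to\bA^1_t\to BG$.
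Since $\beta$ lifts to $Y\to BG$, this relative form is pulled back from a $2$-form on $Y\to\bA^1_t$.
Take the coefficient of $\dd y\wedge\dd x$ and restrict to $x=y=0$. We find that $f$ is pulled back from $\bA^1_t$.

Thus $\C[t]\to\rH^*(G\times\bA^1,\cO)$ is surjective. It is injective, as one sees by restricting to the identity of $G$.
\end{proof}

\subsection{Adjunction}

In this subsection $B=\pt$.

\begin{proof}[Proof of Theorem \ref{Thm:Adjoint} for $d+2\leq c$]
Let $(X,\theta)\in\Symp^G_d$, and let $X^\circ$ be as in Lemma \ref{Lem:Existence}.
For any Lagrangian correspondence $X\leftarrow L\to\triv(N)$ we have $\ob(\theta|_L)\simeq0$, because $\triv(N)$ is Hamiltonian.
Hence $L\to X$ factors through $X^\circ$.
So composition with the correspondence $X\leftarrow X^\circ\to X^\circ$ gives the first of the equivalences
\[\Map_{\Symp^G_d}(X,\triv N)\simeq\Map_{\Symp^G_d}(X^\circ,\triv N)\simeq\Map_{\Ham^G_d}(X^\circ,\triv N)\simeq\Map_{\Symp_d}(\red X^\circ,N).\]
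The other two are Lemma \ref{Lem:Existence}(1) and Theorem \ref{Thm:PY}(2). All three are natural in $N$, so $X\mapsto\red(X^\circ)$ is a left adjoint.
\end{proof}

Now assume $c\leq d+1$; in particular $d\geq0$.
Take $Y$, $\alpha$, $\xi$ as in \eqref{Eq:Torus}, and put $\beta:=\alpha\xi$ and $X:=\T^*_\beta Y\in\Symp^G_d$.
For $n\geq1$ let
\[Y_n:=\{(x_1-1)^n=\dots=(x_j-1)^n=0\}\subseteq Y.\]
These are complete intersections, hence lfp as derived schemes. We first reduce $X$ over each of them.

\begin{lemma}\label{Lem:Tower}
There are morphisms $L_n\colon X\dashrightarrow\triv(N_n)$ in $\Symp^G_d$ and $D_n\colon N_n\dashrightarrow N_1$ in $\Symp_d$ such that:
\begin{enumerate}
\item $\triv(D_n)\circ L_n\simeq L_1$;
\item $L_1$ is non-empty;
\item the composite $L_n\to X\to Y$ factors through a smooth morphism $L_n\to Y_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X_n:=\T^*_{\beta|_{Y_n}}Y_n$. Lemma \ref{Lem:Magnetic}(2) gives $K_n\colon X\dashrightarrow X_n$ and $J_n\colon X_n\dashrightarrow X_1$ with $J_n\circ K_n\simeq K_1$.

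We have $\beta|_{Y_1}\simeq0$. The trivial Hamiltonian action on a point is an element of $\sH(BG)$. Its pullback along $Y_1=\pt\to BG$ is a lift $\tilde\beta_1$ of $\beta|_{Y_1}$ with moment map zero.
By Lemma \ref{Lem:Kunneth}, the restriction $Q(Y_n)\to Q(Y_1)$ is an equivalence.
So $\tilde\beta_1$ extends to a lift $\tilde\beta_n\in\sH(Y_n)$ of $\beta|_{Y_n}$.
By Lemma \ref{Lem:Magnetic}(3), $X_n$ and $J_n$ lift to $\Ham^G_d$. Define
\[N_n:=\red(X_n),\qquad D_n:=\red(J_n),\qquad L_n:=\eta_n\circ K_n=K_n\times_{X_n}N_n,\]
where $\eta_n\colon X_n\dashrightarrow\triv(N_n)$ is the unit. Naturality of the unit gives (1).

The zero covector in $K_1$ maps to the zero section of $X_1$. There the Hamiltonian structure restricts to $\tilde\beta_1$, so the moment map vanishes. This gives (2).

For (3), we compute the relative tangent complex, omitting pullbacks from the notation.
For any lfp stack $Z$ over $BG$ there is a natural cofiber sequence
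\[\LL_Z\lra\LL_{Z/BG}\xrightarrow{\ \partial\ }\LL_{Z/Z\times BG}\simeq\g\dual.\]
Non-degeneracy of the correspondence $X_n\leftarrow N_n\to N_n\times BG$ over $BG$ says that
\[\TT_{N_n/BG}\lra\TT_{X_n/BG}\simeq\LL_{X_n/BG}[d]\xrightarrow{\ \partial\ }\g\dual[d]\]
is a cofiber sequence.
Hence $\TT_{L_n/Y_n}$ is the fiber of the composite
\[\LL_{Y/BG}[d]\simeq\TT_{K_n/Y_n}\lra\TT_{X_n/Y_n}\lra\TT_{X_n/BG}\lra\g\dual[d].\]
By Lemma \ref{Lem:Magnetic}(1) and the naturality of $\partial$, this composite is $\pm\partial$.
So $\TT_{L_n/Y_n}\simeq\LL_Y[d]\simeq\cO^{\oplus j}[d]$. As $d\geq0$, the lfp morphism $L_n\to Y_n$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Adjoint} for $c\leq d+1$]
Suppose that a left adjoint exists on homotopy categories. Let $X\leftarrow U\to\triv(R)$ be its unit at $X$.
Then there are correspondences $C_n\colon R\dashrightarrow N_n$ with $L_n\simeq\triv(C_n)\circ U$. In particular $L_n\simeq U\times_RC_n$ over $X$.
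By Lemma \ref{Lem:Tower}(1) and the uniqueness in the universal property, $C_1\simeq C_n\times_{N_n}D_n$ over $R$.
Hence the projection $L_1\to U$ factors through the projection $L_n\to U$ for every $n$.

Choose a point of $L_1(\C)$ and let $o\in U(\C)$ be its image. Then $o$ lifts to every $L_n$.
Since $L_n\to Y_n$ is smooth and $Y_n$ is local Artinian, this lift extends to a section $Y_n\to L_n$.
We obtain maps $Y_n\to U$ over $Y$, all of which send the closed point to $o$.

Choose a smooth affine chart $W\to U$ whose image contains $o$. By smoothness, each $Y_n\to U$ lifts to $W$.
So a function on $Y$ that vanishes on $W_\cl$ vanishes on every $Y_n$, and is therefore zero.
Thus the finite type morphism $W_\cl\to Y$ is dominant.
It follows that there is a non-empty smooth variety $V$ with a map $V\to U$ such that $V\to Y$ is \'etale.

The form $\alpha|_V$ is non-zero, and it has logarithmic poles on any normal crossings compactification of $V$.
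Such a form has non-zero cohomology class, by the degeneration of the logarithmic Hodge spectral sequence \cite[Cor.~3.2.13]{Del2}.
So $\ob(\beta|_V)\not\simeq0$ by Lemma \ref{Lem:Test}.
On the other hand, the pullback of $\dd\lambda+\pi^*\beta$ to $U$ is also pulled back from $\triv(R)$, so its obstruction vanishes.
Since $\ob(\dd\lambda)\simeq0$, we get $\ob(\beta|_V)\simeq0$. This is a contradiction.
\end{proof}

\section{Examples}

We now make Theorem \ref{Thm:A} explicit for group stacks of finite type, and deduce Corollary \ref{Cor:C}.

\subsection{Acyclic group stacks}

We say that $G$ is of {\em finite type} if $G$ and all its iterated diagonals are quasi-compact.
Cohomology then commutes with direct sums of quasi-coherent sheaves, so $G$ is acyclic if and only if $\Gamma(G,\cO)\simeq\C$.

By \cite[Cor.~2.9 and proof of Prop.~2.6]{Toe} applied to $BG$, the homotopy sheaves $P_i$ of the classical stack $G$ are algebraic groups, almost all trivial, and the maps in the Postnikov tower are smooth.
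We obtain short exact sequences of smooth group stacks of finite type
\[G_{i+1}\lra G_i\lra B^iP_i,\qquad G_0=G,\]
in which $G_{i+1}$ is $i$-connected. In particular, $\g_i$ is the Lie algebra of $P_i$.

\begin{proposition}\label{Prop:List}
A smooth group stack $G$ of finite type is acyclic if and only if
\begin{enumerate}
\item every regular function on $P_0$ is constant, and
\item every $P_i$ is a commutative extension of the universal vector extension $A^\natural$ of some abelian variety $A$ by a diagonalizable group $D$.
\end{enumerate}
Hence every $G$-action on a $d$-shifted symplectic stack is Hamiltonian if and only if (1) and (2) hold and $P_i$ is finite for $0\leq i\leq d$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:Torsor}, acyclic group stacks are closed under extensions, and $BK$ is acyclic for any acyclic commutative group stack $K$.
The stack $BD$ is acyclic, and $\Gamma(A^\natural,\cO)\simeq\C$ by a theorem of Coleman and Laumon \cite{Col,Lau}.
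So (2) implies that $B^iP_i$ is acyclic for $i\geq1$.

For $i=0$, (2) gives $\Gamma(P_0,\cO)\simeq\bigoplus_\chi\Gamma(A^\natural,L_\chi)$. Here $\chi$ runs over the characters of $D$, and $L_\chi\in\mathrm{Pic}^0(A)$.
By (1), $L_\chi$ is non-trivial for $\chi\neq0$, so it has no cohomology on $A$.
The direct image of $\cO_{A^\natural}$ on $A$ is an increasing union of iterated extensions of $\cO_A$. So $L_\chi$ has no cohomology on $A^\natural$ either, and $P_0$ is acyclic.
Thus (1) and (2) imply that $G$ is acyclic.

Conversely, suppose that $G_i$ is acyclic. The group stack $G_{i+1}$ has trivial $\pi_0$, so it acts trivially on vector spaces. The Leray spectral sequence therefore reads
\[E_2^{p,q}=\rH^p(B^iP_i,\cO)\otimes\rH^q(G_{i+1},\cO)\Longrightarrow\rH^{p+q}(G_i,\cO).\]
Since $G_{i+1}$ is $i$-connected, $\rH^0(G_{i+1},\cO)=\C$ and the rows $1\leq q\leq i$ vanish.
So the reduced cohomology of $\cO$ on $B^iP_i$ vanishes in degrees $\leq i+1$. We claim that
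\[\Hom(P_i,\GG_a)=\Ext^1(P_i,\GG_a)=0.\]
For $i\geq1$, these groups embed into $\rH^i(B^iP_i,\cO)$ and $\rH^{i+1}(B^iP_i,\cO)$ by the Hurewicz theorem.
For $i=0$ we get (1), so $P_0$ is anti-affine and hence commutative. An extension of $P_0$ by $\GG_a$ has a section because $\rH^1(P_0,\cO)=0$, and it splits because its cocycle is constant. This proves the claim.

By Chevalley's theorem, $P_i$ is an extension of an abelian variety $A$ by $D\times V$, with $D$ diagonalizable and $V$ a vector group. (The component group splits off and is included in $D$.)
By the claim, the connecting map $V\dual\to\Ext^1(A,\GG_a)$ is bijective. This means that $P_i/D\simeq A^\natural$, which is (2).
By the first part of the proof $B^iP_i$ is acyclic. The spectral sequence then shows that $G_{i+1}$ is acyclic, and we conclude by induction on $i$.
The last assertion follows from Corollary \ref{Cor:AllActions}.
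\end{proof}

\subsection{Moduli of perfect complexes}\label{ss:Perf}

If $\g_i=0$ for all $i\leq d$, then the complex $\g\dual[d]$ lies in positive degrees.
The zero section of $\g\dual[d]/G$ is then an equivalence on classical truncations, and so
\begin{equation}\label{Eq:Truncation}
(M/\!/G)_\cl\simeq(M/G)_\cl.
\end{equation}
This applies in the situation of Theorem \ref{Thm:A}, and in that of Theorem \ref{Thm:B} for $d\neq0$.

\begin{proof}[Proof of Corollary \ref{Cor:C}]
The invariant volume form is a relative orientation of the smooth proper morphism $Z/H\to BH$.
The stack $\uPerf(Z)/H$ is the relative mapping stack from $Z/H$ to $\uPerf\times BH$.
A mapping stack from an $n$-oriented family to a $2$-shifted symplectic stack is relatively $(2-n)$-shifted symplectic \cite{PTVV,CS}. So $\uPerf(Z)/H$ is $(2-n)$-shifted symplectic over $BH$.

It carries the scalar action of $B\GG_m$ over $BH$ \cite[\S4.2]{PY}, which is symplectic by Theorem \ref{Thm:Invariance}(c) for the base $BH$.
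We obtain a symplectic action of $G=H\times B\GG_m$ on $\uPerf(Z)$.
As $2-n<0$, it is uniquely Hamiltonian by Theorem \ref{Thm:Absolute}. By \eqref{Eq:Truncation}, its reduction is the required enhancement.
\end{proof}

\appendix
\section{Quadratic characteristic classes}

This appendix proves the Hodge-theoretic lemma used in Proposition \ref{Prop:NoString}.
Let $H=\GL_r$, with Lie algebra $\h$. Recall that
\[(\Sym^2\h\dual)^H\simeq\rH^4(\Gr^2\DR(BH))\simeq\rH^4(\Fil^2\DR(BH))\simeq\rH^4(\Fil^0\DR(BH)).\]

\begin{lemma}\label{Lem:Hodge}
Let $\rho\colon G\to H$ be a homomorphism and $q\in(\Sym^2\h\dual)^H$.
If $q(\dd\rho(v))\neq0$ for some $v\in\g_0$, then $\rho^*q\neq0$ in $\rH^4(\Fil^0\DR(BG))$.
\end{lemma}

\begin{proof}
{\em Step 1.} We construct a pointed semi-simplicial smooth affine variety $X_\bullet$ over $BG$.
Put $X_0:=\pt$ and $E_0:=BG$.
Given $X_i$ for $i<n$, let $E_n$ be the $n$-th matching object over $BG$, that is, the limit of the $X_i$ over the proper faces of the $n$-simplex.
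Attaching the faces one at a time exhibits $E_n\to BG$ as a composite of base changes of the smooth maps $X_i\to E_i$, $i<n$. So $E_n$ is a smooth pointed geometric stack.
Choose a smooth pointed morphism $X_n\to E_n$ from a smooth affine variety. It need not be surjective.

Let $H^\bullet$ be the \v{C}ech nerve of $\pt\to BH$. By its universal property, $\rho$ induces a pointed semi-simplicial map $f\colon X_\bullet\to H^\bullet$ over $BG\to BH$.
It suffices to show that $f^*q\neq0$ in $\rH^4(X_\bullet,\C)$.

\smallskip

{\em Step 2.} We show that $f^*q\neq0$ in the Hodge cohomology group $\rH^2(X_\bullet,\Omega^2)$.
Let $TX_\bullet$ be the semi-simplicial vector space of tangent spaces at the base points. It is augmented to $\g[1]$.
Tangent complexes commute with finite limits, so its $n$-th matching object is the tangent complex of $E_n$. By smoothness, $TX_n$ surjects onto the $\rH^0$ of this complex.

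Let $\C^\bullet$ be the \v{C}ech nerve of $0\to\C[1]$.
By this surjectivity, the composite $\C^\bullet\to\C[1]\xrightarrow{v}\g[1]$ lifts, degree by degree, to a semi-simplicial map $\C^\bullet\to TX_\bullet$.
Its composite with $\dd f\colon TX_\bullet\to\h^\bullet$ is the nerve of $\dd\rho(v)\colon\C\to\h$.
Evaluating forms at the base points gives maps
\[(\Sym^2\h\dual)^H\simeq\rH^2(H^\bullet,\Omega^2)\xrightarrow{\ f^*\ }\rH^2(X_\bullet,\Omega^2)\lra\rH^2\big(\Lambda^2(\C^\bullet)\dual\big)\simeq\Sym^2\C\dual.\]
The composite is the restriction of quadratic forms along $\dd\rho(v)$. It does not kill $q$.

\smallskip

{\em Step 3.} By resolution of singularities and induction on the degree, choose normal crossings compactifications $\overline{H^\bullet}$ and $\overline{X}_\bullet$ to which the face maps and $f$ extend.
Deligne's theory \cite[\S8.1]{Del3} applies after freely adjoining degeneracies, which does not change cohomology.
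It shows that
\[\rH^4\big(\overline{X}_\bullet,\Omega^{\geq2}(\log)\big)\lra\rH^4(X_\bullet,\C)\]
is injective, with image the second step of the Hodge filtration. The same holds for $H^\bullet$.

The group $\rH^4(BH,\C)$ is of type $(2,2)$ \cite[Thm.~9.1.1]{Del3}. So $q$ is the restriction of a class $\bar q\in\rH^4(\overline{H^\bullet},\Omega^{\geq2}(\log))$.
The class $f^*\bar q$ maps to $f^*q\in\rH^2(X_\bullet,\Omega^2)$, so it is non-zero by Step 2.
By injectivity, $f^*q\neq0$ in $\rH^4(X_\bullet,\C)$.
\end{proof}

\end{document}
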